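\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the Gaussian Brunn-Minkowski inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the Ehrhard-Borell inequality for $m$ Borel or convex sets, in the full form stated by Barthe and Huet. It is deduced from a symmetric inequality for compact sets whose weighted sum misses the origin. In that setting Borell's heat flow can be run directly on indicator functions, and the second derivative test at a global maximum concludes. The proof needs no smoothing of the data, no construction of an elliptic operator and no preservation of concavity.
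\end{abstract}

\noindent{\em Mathematics Subject Classification}: 60E15, 60G15, 52A40, 35K05.

\noindent{\em Keywords}: Ehrhard inequality, Gaussian measure, Minkowski sum, heat equation.

\section{Introduction}

This note concerns sharp lower bounds for the Gaussian measure of a Minkowski sum. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and let $\Phi(a)=\gamma_1((-\infty,a])$, so that $\Phi^{-1}$ maps $[0,1]$ onto $[-\infty,+\infty]$. For $\alpha_1,\ldots,\alpha_m>0$ and $A_1,\ldots,A_m\subset\R^n$, put $\sum\alpha_iA_i=\{\sum\alpha_ia_i;\ a_i\in A_i\}$. The inequality at stake is
\begin{equation}\label{eq:EB}
\Phi^{-1}\circ\gamma_n\Big(\sum\alpha_iA_i\Big)\ge\sum\alpha_i\,\Phi^{-1}\circ\gamma_n(A_i).
\end{equation}
Ehrhard \cite{E} discovered it, by symmetrization, for convex combinations of two convex sets. One convexity assumption was lifted by Lata\l{}a \cite{L}, and the other by Borell \cite{B03}, who brought in the heat equation. Borell went on to find all the admissible coefficients, both for Borel sets and for convex sets \cite{B07,B08}.

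Our goal is the following statement of Barthe and Huet, which contains these results. It uses the heat semigroup $P_tf(x)=\int f(x+\sqrt t\,y)\,\gamma_n(dy)$ and the convention $\infty-\infty=-\infty$. A function with values in $[-\infty,+\infty]$ is concave when its subgraph in $\R^n\times\R$ is convex. Sums of Borel sets are analytic, so the left-hand side of \eqref{eq:EB} is well defined.

\begin{theorem}[Barthe-Huet \cite{BH}]\label{th:main}
Fix $n,m\ge1$, positive numbers $\alpha_1,\ldots,\alpha_m$ and a subset $I$ of $\{1,\ldots,m\}$. Call a family of Borel functions $h,f_1,\ldots,f_m:\R^n\to[0,1]$ admissible if $\Phi^{-1}\circ f_i$ is concave for each $i\in I$ and
\[
\Phi^{-1}\circ h\Big(\sum\alpha_ix_i\Big)\ge\sum\alpha_i\,\Phi^{-1}\circ f_i(x_i)\qquad\text{for all }x_1,\ldots,x_m\in\R^n.
\]
Then each of the four properties below implies the others.
\begin{enumerate}
\item $\sum\alpha_i\ge1$, and $\alpha_j-\sum_{i\ne j}\alpha_i\le1$ for every $j\notin I$.
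\item Inequality \eqref{eq:EB} holds whenever the sets $A_i\subset\R^n$ are Borel and those with $i\in I$ are convex.
\item Every admissible family satisfies
\[
\Phi^{-1}\Big(\int h\,d\gamma_n\Big)\ge\sum\alpha_i\,\Phi^{-1}\Big(\int f_i\,d\gamma_n\Big).
\]
\item Every admissible family satisfies, for all $t\ge0$ and $x_1,\ldots,x_m\in\R^n$,
\[
\Phi^{-1}\circ P_th\Big(\sum\alpha_ix_i\Big)\ge\sum\alpha_i\,\Phi^{-1}\circ P_tf_i(x_i).
\]
\end{enumerate}
\end{theorem}

The proofs closest to ours are those of \cite{B03,BH}; see also Ivanisvili and Volberg \cite{IV}. They apply a parabolic maximum principle to smooth functions with a suitable behaviour at infinity, and reach sets by approximation. Van Handel \cite{vH} proceeds through a stochastic game. He too starts from regular functions, and for $m$ sets he relies on a geometric lemma of \cite{BH}. Neeman and Paouris \cite{NP} and Ivanisvili \cite{I} obtain inequalities for two functions as limits of Jensen-type inequalities for correlated Gaussian vectors.

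From Borell we take the heat flow, the equation for $\Phi^{-1}\circ P_tf$, and the cancellation of its first order terms at a critical point. Our contribution is to show that almost nothing else is needed once the problem is posed as follows.

\begin{theorem}\label{th:sym}
Let $\alpha_0,\ldots,\alpha_m>0$ satisfy
\begin{equation}\label{eq:polygon}
\alpha_j\le\sum_{i\ne j}\alpha_i\qquad\text{for }j=0,\ldots,m.
\end{equation}
If $K_0,\ldots,K_m\subset\R^n$ are compact and $0\notin\sum_{i=0}^m\alpha_iK_i$, then
\[
\sum_{i=0}^m\alpha_i\,\Phi^{-1}\circ\gamma_n(K_i)\le0.
\]
\end{theorem}

\begin{remark}
To recover \eqref{eq:EB}, one takes $\alpha_0=1$ and lets $-K_0$ exhaust the complement of $\sum\alpha_iA_i$. For $I=\emptyset$, the two conditions of Property 1 merge into \eqref{eq:polygon}.
\end{remark}

Two observations make the proof short. First, all the sets are now compact, and after a slight damping of the flow the quantity to be bounded tends to $-\infty$ at every end of its domain. Thus the singularity of indicator functions at time $0$, which is the usual reason for smoothing them (see \cite[Section 3]{SvH}), is what provides a maximum. Second, at this maximum at most one Laplacian is positive, and this allows us to use \eqref{eq:polygon} as it stands.

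Section 2 proves Theorem~\ref{th:sym} and Section 3 deduces Theorem~\ref{th:main}. Apart from calculus, they rely only on the heat equation and on basic measure theory. Section 4 compares the argument with that of \cite{BH}. Throughout, $\nabla$ and $\Delta$ act on the space variable in $\R^n$.

\section{Semigroup approach for compact sets}

In this section indices run from $0$ to $m$, and $\alpha_i$, $K_i$ are as in Theorem~\ref{th:sym}. We assume that every $K_i$ has positive measure, since otherwise there is nothing to prove. Fix $\theta\in(0,1)$ and define smooth functions $u_i:(0,\infty)\times\R^n\to\R$ by
\[
\Phi\big(u_i(t,\cdot)\big)=\theta^{1+t}\,P_t\one_{K_i}.
\]
By the heat equation, $w=\Phi(u_i)$ satisfies $2\partial_tw=\Delta w+2w\log\theta<\Delta w$. As $\Phi''(a)=-a\,\Phi'(a)$, dividing by $\Phi'(u_i)$ gives
\begin{equation}\label{eq:pde}
2\partial_tu_i<\Delta u_i-u_i|\nabla u_i|^2.
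\end{equation}
Let $L=\{x=(x_0,\ldots,x_m)\in(\R^n)^{m+1};\ \sum\alpha_ix_i=0\}$. We are going to show that
\[
D(t,x)=\sum\alpha_i\,u_i(t,x_i)
\]
is negative on $(0,\infty)\times L$.

\subsection{Preliminaries}

The first lemma uses the hypothesis on the sets, and the second the hypothesis on the coefficients.

\begin{lemma}\label{lem:compact}
The set $E=\{(t,x)\in(0,\infty)\times L;\ D(t,x)\ge0\}$ is compact.
\end{lemma}

\begin{proof}
All the $u_i$ are bounded above by $\Phi^{-1}(\theta)$, so on $E$ each $u_i(t,x_i)$ is also bounded below. Hence there is $\eta>0$ such that, for all $(t,x)\in E$ and all $i$,
\[
\theta^{1+t}\ge\eta\qquad\text{and}\qquad P_t\one_{K_i}(x_i)=\gamma_n\{y;\ x_i+\sqrt t\,y\in K_i\}\ge\eta.
\]
The first inequality bounds $t$ from above. Fix $R$ with $\gamma_n\{|y|>R\}<\eta$. The second inequality provides points $y_i$ with $|y_i|\le R$ and $x_i+\sqrt t\,y_i\in K_i$, so $x$ is bounded. Moreover, since $x\in L$,
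\[
\sqrt t\,\sum\alpha_iy_i\in\sum\alpha_iK_i.
\]
The compact set on the right lies at a distance $\delta>0$ from the origin, whence $\sqrt t\ge\delta/(R\sum\alpha_i)$. So $E$ is contained in a compact subset of $(0,\infty)\times L$, in which it is closed because $D$ is continuous.
\end{proof}

\begin{lemma}\label{lem:max}
If $x$ maximizes $D(t,\cdot)$ on $L$, then the vectors $\nabla u_i(t,x_i)$ are all equal and $\sum\alpha_i\,\Delta u_i(t,x_i)\le0$.
\end{lemma}

\begin{proof}
Let $c_0,\ldots,c_m$ be real numbers with $\sum\alpha_ic_i=0$. For each vector $e$ of the canonical basis of $\R^n$, the line $s\mapsto(x_i+sc_ie)_i$ lies in $L$. Along it, at $s=0$, the first derivative of $D$ vanishes and the second is non-positive. Collecting these relations over all $e$, we get
\begin{equation}\label{eq:test}
\sum\alpha_ic_i\nabla u_i=0\qquad\text{and}\qquad\sum\alpha_ic_i^2\Delta u_i\le0.
\end{equation}
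Given $k\ne l$, take $c_k=1/\alpha_k$, $c_l=-1/\alpha_l$ and all other $c_i$ equal to $0$. This yields $\nabla u_k=\nabla u_l$, and shows that $\Delta u_k$ and $\Delta u_l$ are not both positive. So there is an index $j$ such that $\Delta u_i\le0$ for all $i\ne j$.

Now take $c_j=1$ and $c_i=-\alpha_j/\sum_{k\ne j}\alpha_k$ for $i\ne j$. By \eqref{eq:polygon} we have $c_i^2\le1$. Therefore $\Delta u_i\le c_i^2\Delta u_i$ for every $i$, with equality for $i=j$, and \eqref{eq:test} gives $\sum\alpha_i\Delta u_i\le0$.
\end{proof}

\subsection{Proof of the symmetric inequality}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Suppose that $E$ is not empty. By Lemma~\ref{lem:compact}, $D$ attains its maximum over $(0,\infty)\times L$ at a point of $E$. At this point $D\ge0$ and $\partial_tD=0$, and by Lemma~\ref{lem:max} the gradients $\nabla u_i$ have a common value $p$. Summing \eqref{eq:pde} with the weights $\alpha_i$ and using Lemma~\ref{lem:max} again, we reach the contradiction
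\[
0=2\partial_tD<\sum\alpha_i\Delta u_i-|p|^2D\le0.
\]
Hence $D<0$ everywhere. In particular
\[
D(1,0)=\sum\alpha_i\,\Phi^{-1}\big(\theta^2\gamma_n(K_i)\big)<0,
\]
and it remains to let $\theta$ tend to $1$.
\end{proof}

\section{Back to Borel sets and functions}

Indices run again from $1$ to $m$, and $\sigma=\sum\alpha_i$. Property 1 does not involve the dimension, so Theorem~\ref{th:main} follows from the cycle
\[
1\ \overset{\mathbf a}{\Longrightarrow}\ 2\text{ in }\R^{n+1}
\ \overset{\mathbf b}{\Longrightarrow}\ 4\text{ in }\R^n
\ \overset{\mathbf c}{\Longrightarrow}\ 3\text{ in }\R^n
\ \overset{\mathbf c}{\Longrightarrow}\ 2\text{ in }\R^n
\ \overset{\mathbf d}{\Longrightarrow}\ 1.
\]
Steps b, c and d are known, and we include them for completeness. The use of subgraphs in b is as in \cite{BH}, and test sets of the kind used in d go back to Borell \cite{B07,B08}.

\medskip
\noindent{\em a- From the coefficients to sets, in any dimension $n$.}
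Property 1 says that $\sigma\ge1$ and $2\alpha_j\le1+\sigma$ for $j\notin I$. For $j\in I$, convexity gives $\alpha_jA_j=\frac{\alpha_j}2A_j+\frac{\alpha_j}2A_j$. Splitting each such term in two changes neither $\sigma$ nor either side of \eqref{eq:EB}, and the halved coefficients are at most $\sigma/2$. We may thus assume that $2\alpha_j\le1+\sigma$ for all $j$. Together with $\sigma\ge1$, this is \eqref{eq:polygon} for $\alpha_0=1$.

We may also assume that every $A_i$ has positive measure, as otherwise the right-hand side of \eqref{eq:EB} is $-\infty$. Let $S=\sum\alpha_iA_i$. Choose compact sets $K_i\subset A_i$ of positive measure and a compact set $K_0\subset\R^n\setminus(-S)$. Then $0\notin K_0+\sum\alpha_iK_i$, so Theorem~\ref{th:sym} gives
\[
\sum\alpha_i\,\Phi^{-1}\circ\gamma_n(K_i)\le-\Phi^{-1}\circ\gamma_n(K_0)=\Phi^{-1}\big(1-\gamma_n(K_0)\big).
\]
Since $\gamma_n$ is inner regular and symmetric, we can let $\gamma_n(K_0)\to1-\gamma_n(S)$ and $\gamma_n(K_i)\to\gamma_n(A_i)$. This proves \eqref{eq:EB}.

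\medskip
\noindent{\em b- From sets in $\R^{n+1}$ to the semigroup inequality in $\R^n$.}
Fix $t\ge0$. For a Borel function $f:\R^n\to[0,1]$ and $x\in\R^n$, the Borel set
\[
G(f,x)=\big\{(y,s)\in\R^n\times\R;\ s\le\Phi^{-1}\circ f(x+\sqrt t\,y)\big\}
\]
has $\gamma_{n+1}$-measure $P_tf(x)$, by Fubini's theorem. Let $h,f_1,\ldots,f_m$ be admissible. Then $G(f_i,x_i)$ is convex for $i\in I$. If $(y_i,s_i)\in G(f_i,x_i)$ for all $i$, then
\[
\sum\alpha_is_i\le\sum\alpha_i\,\Phi^{-1}\circ f_i(x_i+\sqrt t\,y_i)\le\Phi^{-1}\circ h\Big(\sum\alpha_ix_i+\sqrt t\,\sum\alpha_iy_i\Big).
\]
In other words $\sum\alpha_iG(f_i,x_i)\subset G(h,\sum\alpha_ix_i)$. Applying \eqref{eq:EB} to the sets $G(f_i,x_i)$ gives Property 4.

\medskip
\noindent{\em c- From the semigroup inequality to integrals, and then to sets.}
Property 3 is the case $t=1$, $x_i=0$ of Property 4. To get Property 2, apply Property 3 with $f_i=\one_{A_i}$, and with $h$ the indicator of a Borel set which contains $\sum\alpha_iA_i$ and has the same measure. This family is admissible: the subgraph of $\Phi^{-1}\circ f_i$ is $A_i\times\R$, and $\sum\alpha_i\Phi^{-1}\circ f_i(x_i)=-\infty$ unless $x_i\in A_i$ for all $i$, in which case $h(\sum\alpha_ix_i)=1$.

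\medskip
\noindent{\em d- From sets to the coefficients.}
Let $B$ be the centred ball of measure $1/2$ and let $r$ be its radius. When each $A_i$ is $B$ or its complement, \eqref{eq:EB} says that $\gamma_n(\sum\alpha_iA_i)\ge1/2$. If all the $A_i$ equal $B$, the sum is $\sigma B$, so $\sigma\ge1$. For $j\notin I$, take instead $A_j=\R^n\setminus B$ and $A_i=B$ for $i\ne j$. Every point of the sum then has norm at least $(\alpha_j-\sum_{i\ne j}\alpha_i)\,r$, which forces $\alpha_j-\sum_{i\ne j}\alpha_i\le1$. Theorem~\ref{th:main} is proved.\qed

\section{Further remarks}

We indicate which parts of the proof in \cite{BH} have become unnecessary, with the numbering of the 2008 preprint.

\medskip
\noindent{\em Regularity and boundary conditions.}
Borell's method studies the difference of the two sides in Property 4. For indicator functions, this difference takes the indeterminate form $\infty-\infty$ at $t=0$ and at infinity. This is why \cite{BH} works with smooth functions subject to conditions at infinity (Lemmas 1 and 2 there). It then has to build such functions around the given sets, $\Phi^{-1}$-concave ones in the convex case, and to pass to the limit in three parameters (Section 3, part b). Every term of $D$ is bounded above, so no indeterminate form arises and no such construction is needed.

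\medskip
\noindent{\em Second order terms.}
In \cite{BH} the combination of Laplacians is written as an elliptic operator applied to this difference. This requires vectors $v_i$ with constrained lengths such that $|\sum\alpha_iv_i|=1$, whose existence is the object of Lemma 3 there. The same lemma supplies the correlated Brownian motions of \cite{vH}. An operator has to work for all Hessians at once, whereas we choose the directions after seeing which Laplacian is positive. Two substitutions in \eqref{eq:test} are then enough.

\medskip
\noindent{\em Convex sets.}
For these, \cite{BH} shows that the heat flow preserves $\Phi^{-1}$-concavity and runs the maximum principle a second time (Corollary 1 and Theorem 3 there). Step a uses only the identity $A=\frac12A+\frac12A$. We claim no priority for this reduction: Barthe and Huet record their referee's remark that their statement can be derived from Borell's theorem. The preservation of $\Phi^{-1}$-concavity is now a consequence rather than a tool, being the case $h=f_1=f_2$, $\alpha_1+\alpha_2=1$ of Property 4.

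\begin{thebibliography}{99}

\bibitem{BH} F.~Barthe and N.~Huet. On Gaussian Brunn-Minkowski inequalities. {\em Studia Math.} 191 (2009), 283--304. Preprint on arXiv, April 2008.

\bibitem{B03} C.~Borell. The Ehrhard inequality. {\em C. R. Acad. Sci. Paris, Ser. I} 337 (2003), 663--666.

\bibitem{B07} C.~Borell. Minkowski sums and Brownian exit times. {\em Ann. Fac. Sci. Toulouse Math.} (6) 16 (2007), 37--47.

\bibitem{B08} C.~Borell. Inequalities of the Brunn-Minkowski type for Gaussian measures. {\em Probab. Theory Related Fields} 140 (2008), 195--205.

\bibitem{E} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. {\em Math. Scand.} 53 (1983), 281--301.

\bibitem{I} P.~Ivanisvili. Boundary value problem and the Ehrhard inequality. arXiv:1605.04840.

\bibitem{IV} P.~Ivanisvili and A.~Volberg. Bellman partial differential equation and the hill property for classical isoperimetric problems. arXiv:1506.03409.

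\bibitem{L} R.~Lata\l{}a. A note on the Ehrhard inequality. {\em Studia Math.} 118 (1996), 169--174.

\bibitem{NP} J.~Neeman and G.~Paouris. An interpolation proof of Ehrhard's inequality. arXiv:1605.07233.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel. The equality cases of the Ehrhard-Borell inequality. arXiv:1709.00061.

\bibitem{vH} R.~van Handel. The Borell-Ehrhard game. arXiv:1605.00285.

\end{thebibliography}

\end{document}
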